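\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{All-Pay Auctions with Spillovers\\ for Winners and Losers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A rival's effort can change both the value of victory and the cost of defeat. Betto and Thomas (2024) establish uniqueness of equilibrium in smooth two-player all-pay auctions in which such spillovers affect only the winner. We prove uniqueness, and give a formula for the equilibrium, when spillovers affect both winner and loser and payoffs need not be differentiable. The only regularity required beyond continuity is a uniformity condition on the loser's payoff. It is automatic when the loser has no spillovers, and it cannot be dropped in general. With smooth spillovers for the winner alone, we also prove uniqueness under private information, for arbitrary independent type distributions. Uniqueness does not extend to $m+1$ players and $m$ prizes for any $m\geq2$.
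\end{abstract}

\section{Introduction}

In an all-pay auction, players sink effort and the highest effort takes the prize. The model is a standard description of lobbying, litigation, research races and war. In these settings a player often cares about her rival's effort for reasons beyond its effect on who wins. Such effects are called \emph{spillovers}.

Consider two armies fighting over a territory. The loser's effort damages the territory, which is a spillover on the winner. The winner's effort determines how many of the loser's additional soldiers become casualties, which is a spillover on the loser. The second effect changes the loser's marginal cost, so it cannot be normalized away. Is behavior still determinate? Which side has the advantage?

\citet{BT}, henceforth BT, answer these questions when only the winner is affected. Their main theorem states that the two-player auction has a unique equilibrium if payoffs are continuously differentiable and decreasing in one's own score, large scores are unprofitable, and winning a tie is better than losing it. Their proof solves a Volterra equation from the lowest score upward. This is possible because incentives at a given score do not depend on how the rival's higher scores are distributed. Spillovers on the loser destroy that property.

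Theorem~\ref{thm:main} establishes uniqueness with spillovers on both winner and loser. It assumes neither differentiability nor separability. In BT's model it requires no regularity beyond continuity. It also replaces their conditions on large scores and on ties by one weaker condition. That condition is necessary as well as sufficient for the existence of a bounded equilibrium on whose support ties are worth winning.

The equilibrium is described by one number for each player: the score at which a positive operator built from her own payoffs has spectral radius one. The smaller of the two numbers is the highest score played, and the player with the larger one earns a rent. The resulting formula corrects a term in BT's expression for the strategies. It also shows that, with a common prize function, the player with higher marginal costs never earns a rent, a possibility that BT leave open.

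One might hope that continuity and monotonicity are also all the regularity needed with spillovers on the loser. They are not. We construct a continuous, strictly monotone auction with a continuum of equilibria, in which either player may earn the rent. It violates only the uniformity in our regularity condition.

We then consider private information. Theorem~\ref{thm:private} proves uniqueness for smooth, nonseparable spillovers on the winner and independent types with arbitrary distributions. Here the restriction to the winner is essential: private information and spillovers on the loser together can produce multiple equilibria, even in a smooth game.

Finally, we ask whether the restriction to two players is needed. Without spillovers, uniqueness extends to $m+1$ players competing for $m$ prizes \citep{Siegel10}. Theorem~\ref{thm:many} shows that, for every $m\geq2$, a spillover in a single player's prize can generate a continuum of equilibria.

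Section~\ref{sec:model} sets out the model and Section~\ref{sec:char} characterizes the equilibrium. Sections~\ref{sec:payoffs} and~\ref{sec:closed} treat payoffs and closed forms. Sections~\ref{sec:private} and~\ref{sec:many} contain the two extensions, and Section~\ref{sec:lit} discusses earlier work. Omitted proofs and the counterexamples on assumptions are in the Appendix.

\section{Model}\label{sec:model}

Players $i\in\{1,2\}$ simultaneously choose scores in $[0,\infty)$. If Player $i$ chooses $s$ and her rival chooses $y$, she wins with probability $p_i(s;y)$. This equals $1$ if $s>y$, $0$ if $s<y$, and $\alpha_i\in[0,1]$ if $s=y$, where $\alpha_1+\alpha_2=1$. Her payoff is $W_i(s;y)$ if she wins and $L_i(s;y)$ if she loses. These functions are defined for $s\geq y$ and for $s\leq y$, respectively. BT's model is the case
\[
W_i(s;y)=v_i(s;y)-c_i(s),\qquad L_i(s;y)=-c_i(s).
\]

Define Player $i$'s \emph{stake} by $w_i(y):=W_i(y;y)-L_i(y;y)$ and her \emph{effective cost} by
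\[
C_i(s;y):=\begin{cases}
L_i(0;y)-L_i(s;y)&\text{if }s\leq y,\\
L_i(0;y)+w_i(y)-W_i(s;y)&\text{if }s\geq y.
\end{cases}
\]
The two expressions agree at $s=y$. Her payoff is then $L_i(0;y)+p_i(s;y)w_i(y)-C_i(s;y)$. The first term does not depend on her score, and we discard it. Against a distribution $G_{-i}$ she obtains
\begin{equation}\label{eq:U}
U_i(s):=\int\big[p_i(s;y)w_i(y)-C_i(s;y)\big]\,dG_{-i}(y).
\end{equation}
We use the same symbol for a distribution function and its measure. Supports are closed.

\begin{definition}[Equilibrium]
A pair $(G_1,G_2)$ is a Nash equilibrium if each $U_i$ is finite and $G_i$ assigns probability one to its maximizers.\footnote{Finiteness is automatic if supports are bounded or if $L_i$ does not depend on $y$.} Player $i$'s \emph{rent} is $\bar u_i:=\max_sU_i(s)$.
\end{definition}

In BT's model, the rent is the equilibrium payoff.

\subsection{Assumptions}

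The following assumptions are maintained through Section~\ref{sec:closed}. We reserve the labels A1--A4 for BT's assumptions of smoothness, monotonicity, interiority and discontinuity at ties.

\begin{assumption}[B1, Continuity]
The functions $W_i$ and $L_i$ are jointly continuous, and $w_i(0)>0$.
\end{assumption}

\begin{assumption}[B2, Monotonicity]
For every $y$, $L_i(\cdot\,;y)$ is strictly decreasing and $W_i(\cdot\,;y)$ is nonincreasing. Moreover, $W_i(\cdot\,;0)$ is strictly decreasing.
\end{assumption}

Thus $C_i$ is jointly continuous and nondecreasing in $s$, with $C_i(0;y)=0$. For each $y$ it defines an atomless measure $C_i(ds;y)$, which plays the role of marginal cost.

\begin{assumption}[B3, Uniformity for the loser]
For every $T$ there is a finite measure $\kappa$ on $[0,T]$ such that
\[
\sup_{y\leq T}\int_{E\cap[0,y]}C_i(ds;y)\longrightarrow0\qquad\text{as }\kappa(E)\to0 .
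\]
\end{assumption}

B3 places no restriction on the winner's payoff. If $L_i(s;y)=-c_i(s)$, it holds with $\kappa=dc_i$, even if $c_i$ is singular. By H\"older's inequality, it also holds if $L_i(\cdot\,;y)$ is absolutely continuous with derivative bounded in $L^p$ for some $p>1$, locally uniformly in $y$. In particular, it holds for every locally Lipschitz $L_i$.

BT's A1--A3 imply B1--B3, with one proviso. Their A2 asks for strict monotonicity only at almost every $y$, and it must be read as including $y=0$. Otherwise uniqueness fails in their model as well, as \ref{app:remove} shows.

We do not assume that stakes remain positive. Let
\[
z:=\inf\{s:\min(w_1(s),w_2(s))\leq0\}\in(0,\infty].
\]

\section{Characterization of equilibrium}\label{sec:char}

A player is indifferent across a range of scores when the stakes she gains by raising her score offset her expected marginal cost:
\begin{equation}\label{eq:ind}
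w_i(s)\,G_{-i}(ds)=\int C_i(ds;y)\,dG_{-i}(y).
\end{equation}
The integral runs over all of the rival's scores, both above and below $s$. For $0<t<z$, define a positive operator on $C[0,t]$ by
\[
Q_{i,t}f(y):=\int_0^t\frac{f(s)}{w_i(s)}\,C_i(ds;y).
\]
It acts on measures by $\int f\,d(\mu Q_{i,t})=\int Q_{i,t}f\,d\mu$. Let $r_i(t):=\lim_n\|Q_{i,t}^n1\|_\infty^{1/n}$ be its spectral radius.

\begin{definition}[Reach]
Player $i$'s \emph{reach} is $t_i:=\inf\{t\in(0,z):r_i(t)\geq1\}$, with $t_i:=z$ if this set is empty. Let $\bar s:=\min(t_1,t_2)$.
\end{definition}

With a fixed prize $v_i$ and no spillovers, $r_i(t)=c_i(t)/v_i$, so $t_i$ is the reach of \citet{Siegel09}. Write $\delta_0$ for the unit mass at zero.

\begin{theorem}\label{thm:main}
Assume B1--B3. If $\bar s<z$, the auction has a \textbf{unique Nash equilibrium}. Both strategies have support $[0,\bar s]$. With $Q_i:=Q_{i,\bar s}$, they are given by the weak limits
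\begin{equation}\label{eq:formula}
G_{-i}=\lim_{\beta\uparrow1}\ \frac{\sum_{n\geq0}\beta^n\,\delta_0Q_i^n}{\sum_{n\geq0}\beta^n\,Q_i^n1(0)} .
\end{equation}
The only possible atom of $G_{-i}$ is at zero. Its size is $1/\sum_{n\geq0}Q_i^n1(0)$, which is positive if and only if $t_i>t_{-i}$.

If $\bar s=z$, there is no equilibrium with supports in a compact subset of $[0,z)$.
\end{theorem}

We derive the theorem from three lemmas, which are proved in the Appendix. The first adapts the usual support argument to stakes that may change sign.

\begin{lemma}[Interval support]\label{lem:support}
In any equilibrium there is $\tau\in(0,\infty]$ such that both supports equal the closure of $[0,\tau)$. At most one player has an atom at zero, and neither has an atom in $(0,z)$. Equation~\eqref{eq:ind} holds on $(0,\tau]\cap(0,z)$, and $\bar u_i=w_i(0)G_{-i}(0)$.
\end{lemma}

The main step is the next one. Without smoothness, $Q_{i,t}$ need not be compact, so the Krein--Rutman theorem does not apply directly. We split the operator into a winner's part and a loser's part. Continuity alone gives the first part spectral radius zero, and B3 gives the second enough compactness.

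\begin{lemma}[Positive eigenfunction]\label{lem:perron}
For each $t\in(0,z)$ there is a strictly positive $h\in C[0,t]$ with $Q_{i,t}h=r_i(t)h$. The function $r_i$ is continuous and strictly increasing on $(0,z)$, with $r_i(0+)=0$.
\end{lemma}

\begin{lemma}[Indifference]\label{lem:solve}
Let $t\in(0,z)$, $Q=Q_{i,t}$ and $r=r_i(t)$.
\begin{enumerate}
\item[(a)] If $\mu=\nu+\mu Q$ for finite nonnegative measures $\mu\neq0$ and $\nu$ on $[0,t]$, then $r\leq1$, with equality if and only if $\nu=0$.
\item[(b)] If $r\leq1$, there is exactly one pair $(\mu,a)$, with $\mu$ a probability measure and $a\geq0$, such that $\mu=a\delta_0+\mu Q$. It is given by the limit in \eqref{eq:formula}, with $Q$ in place of $Q_i$, and by $a=1/\sum_nQ^n1(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First consider any equilibrium with $\tau<z$. Lemma~\ref{lem:support} gives
\begin{equation}\label{eq:fixed}
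G_{-i}=G_{-i}(0)\,\delta_0+G_{-i}Q_{i,\tau},\qquad i=1,2.
\end{equation}
One of the two atoms vanishes, so $r_i(\tau)=1$ for some $i$ by Lemma~\ref{lem:solve}(a). Hence $\bar s\leq\tau<z$. This proves the last assertion of the theorem.

Now let $\bar s<z$. By Lemma~\ref{lem:perron}, $\bar s>0$ and $r_i(\bar s)\leq1$ for both players, with equality exactly when $t_i=\bar s$.

\emph{Uniqueness.} Suppose an equilibrium has $\tau>\bar s$, and choose $i$ with $r_i(\bar s)=1$. By \eqref{eq:ind}, the restriction $\mu$ of $G_{-i}$ to $[0,\bar s]$ satisfies $\mu=\nu+\mu Q_i$, where
\[
\nu(ds)=G_{-i}(0)\,\delta_0(ds)+\int_{y>\bar s}\frac{C_i(ds;y)}{w_i(s)}\,dG_{-i}(y)\qquad\text{on }[0,\bar s].
\]
By B2, $\nu\neq0$, which contradicts Lemma~\ref{lem:solve}(a). So $\tau\leq\bar s<z$, and the first paragraph gives $\tau=\bar s$. Equation~\eqref{eq:fixed} and Lemma~\ref{lem:solve} then determine both strategies and their atoms.

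\emph{Existence.} Let $G_{-i}$ be the measure that Lemma~\ref{lem:solve}(b) associates with $Q_i$. Since $G_{-i}Q_i$ is atomless, $G_{-i}$ has no atom above zero. By \eqref{eq:ind}, $U_i$ equals $w_i(0)G_{-i}(0)$ on $(0,\bar s]$. It is nonincreasing above $\bar s$, and $U_i(0)=\alpha_iw_i(0)G_{-i}(0)$. So every score in $(0,\bar s]$ is optimal. If $G_i(0)>0$, then $r_{-i}(\bar s)<1$, so $r_i(\bar s)=1$ and $G_{-i}(0)=0$. In that case zero is optimal for Player $i$ as well.
\end{proof}

The condition $\bar s<z$ can usually be checked without computing a spectral radius.

\begin{prop}\label{prop:reach}
Either of the following conditions implies $\bar s<z$.
\begin{enumerate}
\item[(a)] For some $i$ and some $T<z$, $W_i(T;y)\leq L_i(0;y)$ for all $y\leq T$.
\item[(b)] The score $z$ is finite and, for some $i$ with $w_i(z)=0$, the stake $w_i$ is Lipschitz on $[0,z]$ and there is $\varepsilon>0$ with $C_i(ds;y)\geq\varepsilon\,ds$ for $s,y\leq z$.
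\end{enumerate}
\end{prop}

BT's A3 provides a score at which winning is unprofitable, and their A4 keeps stakes positive up to that score. This is condition (a), so Theorem~\ref{thm:main} contains their uniqueness result. Condition (b) shows that A4 can be omitted when payoffs are continuously differentiable in both scores, with strictly negative derivatives in one's own. Indeed, given $T$ from A3, either $T<z$ and (a) holds, or $z\leq T$ and (b) holds.

Formula~\eqref{eq:formula} does not always agree with the one in BT's Theorem~1.\footnote{References to BT's statements follow arXiv:2106.08496.} They compute the density first and add the atom afterward. But an atom $G_{-i}(0)$ contributes $v_i(s;0)G_{-i}(0)$ to Player $i$'s payoff. The equation for the density of $G_{-i}$ therefore needs the additional term $-G_{-i}(0)\,\partial_sv_i(s;0)/v_i(s;s)$. Their formula is correct when this term vanishes.

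\begin{example}
Let $v_1=2+s$ on the relevant range, $c_1=2s$, $v_2=1$ and $c_2=s$. The equilibrium is $G_1(s)=s$ and $G_2(s)=(1+2s)/(2+s)$ on $[0,1]$, with an atom of $1/2$. Omitting the additional term gives $G_2(s)=1/3+2s/(2+s)$. Against that distribution Player~1 earns $(2+s)/3$, so she is not indifferent.
\end{example}

\section{Payoffs}\label{sec:payoffs}

By Theorem~\ref{thm:main}, a player earns a rent exactly when she has the larger reach. Reaches can be compared directly when marginal costs per unit of stake are ranked.

\begin{corollary}\label{cor:rent}
Let $\bar s<z$. Player $i$'s rent is
\[
\bar u_i=\frac{w_i(0)}{\sum_{n\geq0}Q_i^n1(0)}.
\]
If $C_1(ds;y)/w_1(s)\leq C_2(ds;y)/w_2(s)$ on $[0,\bar s]$ for every $y\leq\bar s$, then $\bar u_2=0$. If these two measures also differ for every such $y$, then $\bar u_1>0$.
\end{corollary}

BT show that, with a common prize function $v$, the player with higher costs can earn the rent. Their Proposition~1 lists five conditions that are necessary for such a reversal when marginal costs are ranked as well. Corollary~\ref{cor:rent} shows that no reversal is possible in that case. The stakes coincide and $C_2(s;y)-C_1(s;y)=c_2(s)-c_1(s)$. So $c_2'>c_1'$ implies $\bar u_1>0=\bar u_2$, whatever the spillovers.

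\section{Closed forms}\label{sec:closed}

A strictly positive continuous eigenfunction of $Q_{i,t}$ always has eigenvalue $r_i(t)$, by inequality \eqref{eq:CW} in the Appendix. To compute a reach, it is therefore enough to exhibit one.

\begin{example}[Multiplicative cost spillovers]
Let payoffs be $p_i(s;y)w_i(y)-c_i(s)e_i(y)$. Here $w_i$ and $e_i$ are positive and continuous, and $c_i$ is continuous and strictly increasing with $c_i(0)=0$. Then $e_i$ is an eigenfunction, and
\[
r_i(t)=\int_0^t\frac{e_i}{w_i}\,dc_i .
\]
If either integral reaches one, the equilibrium is unique, and summing the series gives
\[
G_{-i}(0)=\frac{1-r_i(\bar s)}{1-r_i(\bar s)+e_i(0)\int_0^{\bar s}dc_i/w_i}.
\]
\end{example}

\begin{example}[Close fights are costly]
Suppose that effort is most expensive when it nearly matches the rival's. Let payoffs be
\[
p_i(s;y)V_i-\int_0^se^{-|x-y|}\,dx,\qquad V_1\geq V_2,\quad 0<V_2<2 .
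\]
Put $\omega:=\sqrt{2/V_2-1}$, $t:=(2/\omega)\arctan(1/\omega)$ and $h(s):=\cos(\omega(s-t/2))$, which is positive on $[0,t]$. The function $H(y)=\int_0^te^{-|s-y|}h(s)\,ds$ is the unique solution of $H''-H=-2h$ with $H'(0)=H(0)$ and $H'(t)=-H(t)$. Since $V_2h$ solves the same problem, $Q_{2,t}h=h$. Hence the equilibrium is unique and $\bar s=t$. The kernel is symmetric, so Player~1's density is proportional to $h$.

When $V_2\geq1$, beating a score of zero is profitable however high one bids. Interiority then fails, but Theorem~\ref{thm:main} still applies.
\end{example}

\section{Private information}\label{sec:private}

Now let each player privately observe a type $\theta_i\in[0,1]$. Types are independent, and their distributions are arbitrary. Let $\vartheta_i(x):=\inf\{\theta\in[0,1]:\Pr(\theta_i\leq\theta)\geq x\}$ be the quantile function. Type $\theta$ receives $W_i(s;y,\theta)$ if she wins and $L_i(s,\theta)$ if she loses. As in BT, only the winner has spillovers.

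The stake is $w_i(y,\theta):=W_i(y;y,\theta)-L_i(y,\theta)$. The marginal cost $M_i(s;y,\theta)$ is $-\partial_sW_i$ if $y\leq s$ and $-\partial_sL_i$ if $y>s$. We assume the following for both players.
\begin{enumerate}
\item[P1.] The functions $W_i$, $L_i$, $\partial_sW_i$ and $\partial_sL_i$ are jointly continuous, and $w_i,M_i>0$.
\item[P2.] The stake is nondecreasing in $\theta$ and the marginal cost is nonincreasing in $\theta$. Both are Lipschitz in $\theta$, uniformly over bounded sets of scores.
\item[P3.] There is $T$ such that $W_i(s;y,\theta)<L_i(0,\theta)$ for all $s\geq T$, $y\leq s$ and $\theta$.
\end{enumerate}
Write $k_i(s;y,\theta):=M_i(s;y,\theta)/w_i(s,\theta)$.

\begin{theorem}\label{thm:private}
Under P1--P3, a Bayesian Nash equilibrium exists. All equilibria induce the same pair of score distributions, and hence the same interim payoffs. This pair $(G_1,G_2)$ is the only one that has a common support $[0,\tau]$, is absolutely continuous apart from an atom at zero for at most one player, and has densities satisfying
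\begin{equation}\label{eq:private}
g_{-i}(s)=\int k_i\big(s;y,\vartheta_i(G_i(s))\big)\,dG_{-i}(y)\qquad\text{for a.e. }s\in(0,\tau),\ i=1,2 .
\end{equation}
\end{theorem}

Unlike \eqref{eq:ind}, this system is coupled and nonlinear. It is also discontinuous wherever a type distribution has a gap. The proof rests on a comparison principle. If Player~1 has a larger atom in one solution than in another, each score is initially chosen by a stronger type of Player~1. This pushes Player~2's distribution function down, which in turn keeps Player~1's up. The two solutions then cannot both meet the requirement of a common top score.

The comparison principle uses the absence of spillovers on the loser. Proposition~\ref{prop:both} in the Appendix shows that the theorem is false with such spillovers.

\section{More players}\label{sec:many}

Return to complete information, and let $n$ players compete for $m<n$ identical prizes, with ties broken uniformly. We use BT's \emph{runner-up spillovers} but allow the players to differ. Player $i$ pays $c_i(s_i)$ and, if she wins, receives $v_i(s_i;y)$, where $y$ is the highest losing score.

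If $n\geq m+2$, uniqueness fails for a familiar reason unrelated to spillovers \citep[see][]{BKV96}. With identical players and a fixed prize, any $m+1$ of them can play their symmetric equilibrium while the others bid zero. An outsider would have to beat two of the $m+1$ active players, whereas an insider need only beat one of $m$. Insiders earn zero, so entry is not profitable.

The substantive case is $n=m+1$. Here \citet{Siegel10} proves uniqueness without spillovers, under regularity conditions on payoffs. The natural common generalization of his theorem and BT's is false.

\begin{theorem}\label{thm:many}
For every $m\geq2$ there is an auction with $m+1$ players, $m$ prizes and runner-up spillovers that satisfies BT's A1--A4 and has a continuum of equilibria. Costs are linear and only Player~1 has spillovers. For every $u\in[0,1/2]$, there is an equilibrium in which each of the other players earns $u$.
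\end{theorem}

In the construction, Player~1's prize is essentially the loser's score. She either bids zero or bids high. When she bids zero more often, her rivals compete less intensely. This lowers the cost of beating them, but it lowers her prize in the same proportion, so she remains indifferent.

Thus uniqueness holds for all auctions with runner-up spillovers satisfying BT's assumptions if and only if $(n,m)=(2,1)$.

\section{Related literature and conclusions}\label{sec:lit}

The closest paper is BT, from which we take the model with spillovers on the winner, the notion of runner-up spillovers, and the approach through integral equations. \citet{BKV12} allow spillovers on both winner and loser and solve for symmetric equilibria when payoffs are affine and symmetric. \citet{Xiao} proves uniqueness with additively separable cost spillovers and, for two players, with multiplicatively separable ones. \citet{Siegel09,Siegel10} develops the theory without spillovers. General existence results for games with ties are given by \citet{OS}, so our contribution lies in uniqueness and characterization.

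The idea of locating an endpoint of the support where a positive integral operator has eigenvalue one comes from the zero-sum games of timing of \citet{Shiffman} and \citet{Karlin}. \citet{Sud} studies the existence and form of equilibria in nonzero-sum games of timing with smooth monotone payoffs. For smooth payoffs, our description of $\bar s$ should be regarded as an adaptation of this classical method. Lemma~\ref{lem:perron} uses standard tools from the theory of positive operators \citep{KR}. What we add is uniqueness among all equilibria without differentiability, a bound on scores or globally positive stakes, together with the limit on this result given by Proposition~\ref{prop:cantor}.

For private information without spillovers, see \citet{AL} on smooth type distributions and \citet{Siegel14} on finite ones. \citet{Ding} solves the standard two-bidder all-pay auction for arbitrary independent distributions, also using quantiles. \citet{LP} prove uniqueness in two-bidder auctions with a reserve price and continuously distributed signals. Their class includes mixtures of the all-pay auction and the war of attrition, in which the rival's bid enters the winner's payoff additively. Theorem~\ref{thm:private} combines nonseparable spillovers with arbitrary distributions. Unlike \citet{LP} and \citet{Siegel14}, it does not allow interdependent values.

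With two players, then, uniqueness survives spillovers on the loser and it survives private information, but not the two together. Two questions remain. We have not classified equilibria when $\bar s=z$. And the example behind Theorem~\ref{thm:many} uses a calibrated cost, so it does not decide whether uniqueness is generic with $m+1$ players.

\begin{thebibliography}{99}
\bibitem[Amann and Leininger(1996)]{AL} Amann, E. and W. Leininger (1996). Asymmetric all-pay auctions with incomplete information: the two-player case. \emph{Games and Economic Behavior} 14, 1--18.
\bibitem[Baye et al.(1996)]{BKV96} Baye, M. R., D. Kovenock and C. G. de Vries (1996). The all-pay auction with complete information. \emph{Economic Theory} 8, 291--305.
\bibitem[Baye et al.(2012)]{BKV12} Baye, M. R., D. Kovenock and C. G. de Vries (2012). Contests with rank-order spillovers. \emph{Economic Theory} 51, 315--350.
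\bibitem[Betto and Thomas(2024)]{BT} Betto, M. and M. W. Thomas (2024). Asymmetric all-pay auctions with spillovers. \emph{Theoretical Economics} 19, 169--206. arXiv:2106.08496.
\bibitem[Ding(2026)]{Ding} Ding, Y. (2026). An explicit solution for the two-bidder all-pay auction with arbitrary type distributions. arXiv:2609.14041.
\bibitem[Karlin(1953)]{Karlin} Karlin, S. (1953). Reduction of certain classes of games to integral equations. In \emph{Contributions to the Theory of Games II}. Princeton University Press.
\bibitem[Krein and Rutman(1948)]{KR} Krein, M. G. and M. A. Rutman (1948). Linear operators leaving invariant a cone in a Banach space. \emph{Uspekhi Matematicheskikh Nauk} 3, 3--95.
\bibitem[Lizzeri and Persico(2000)]{LP} Lizzeri, A. and N. Persico (2000). Uniqueness and existence of equilibrium in auctions with a reserve price. \emph{Games and Economic Behavior} 30, 83--114.
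\bibitem[Olszewski and Siegel(2023)]{OS} Olszewski, W. and R. Siegel (2023). Equilibrium existence in games with ties. \emph{Theoretical Economics} 18, 481--502.
\bibitem[Shiffman(1953)]{Shiffman} Shiffman, M. (1953). Games of timing. In \emph{Contributions to the Theory of Games II}. Princeton University Press.
\bibitem[Siegel(2009)]{Siegel09} Siegel, R. (2009). All-pay contests. \emph{Econometrica} 77, 71--92.
\bibitem[Siegel(2010)]{Siegel10} Siegel, R. (2010). Asymmetric contests with conditional investments. \emph{American Economic Review} 100, 2230--2260.
\bibitem[Siegel(2014)]{Siegel14} Siegel, R. (2014). Asymmetric all-pay auctions with interdependent valuations. \emph{Journal of Economic Theory} 153, 684--702.
\bibitem[S\=ud\v{z}i\=ut\.e(1970)]{Sud} S\=ud\v{z}i\=ut\.e, D. (1970). The existence and the shape of the equilibrium strategies for some two-person non-zero sum games with the choice of the moment. \emph{Lithuanian Mathematical Journal} 10, 375--389. In Russian.
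\bibitem[Xiao(2018)]{Xiao} Xiao, J. (2018). All-pay contests with performance spillovers. \emph{Mathematical Social Sciences} 92, 35--39.
\end{thebibliography}

\section{Appendix}
\renewcommand{\thesubsection}{Appendix \Roman{subsection}}

\subsection{Proofs}

We use the Collatz--Wielandt bounds. If $A$ is a positive operator on $C[0,t]$ with spectral radius $r(A)$, and $f>0$ is continuous, then
\begin{equation}\label{eq:CW}
\min_y\frac{Af(y)}{f(y)}\leq r(A)\leq\max_y\frac{Af(y)}{f(y)} .
\end{equation}
These follow by iteration, since $f$ lies between two positive constants.

\paragraph{Proof of Lemma~\ref{lem:support}}
\begin{proof}
The expected cost $\Gamma_i(s):=\int C_i(s;y)\,dG_{-i}(y)$ is nondecreasing, and it is continuous by dominated convergence. So $U_i$ has one-sided limits, none exceeding $\bar u_i$, and its jumps are
\begin{align*}
U_i(b)-U_i(b-)&=\alpha_i\,w_i(b)\,G_{-i}(\{b\}),\\
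U_i(b+)-U_i(b)&=(1-\alpha_i)\,w_i(b)\,G_{-i}(\{b\}).
\end{align*}
Let $\tau:=\min_i\sup\supp G_i$. Both $\Gamma_i$ are strictly increasing on $[0,\tau)$, because $L_i$ is strictly decreasing and such scores lose with positive probability.

\begin{enumerate}
\item \emph{There is no common atom at a score where both stakes are positive.} At such a score $b$, a player with $\alpha_i<1$ would have $U_i(b+)>U_i(b)=\bar u_i$. In particular, there is no common atom at zero.

\item \emph{There are no gaps below $\tau$.} Suppose one player puts no mass on an interval $(a,a')\subset(0,\tau)$. Her rival's payoff is strictly decreasing there, so the rival puts no mass on it either. Let $b\leq\tau$ be the smallest point above $a$ in the union of the supports. Both payoffs are strictly decreasing on $(a,b)$, so $U_i(b-)<\bar u_i$ for both $i$.

Say $b\in\supp G_i$. Then $\max(U_i(b),U_i(b+))=\bar u_i$, so $w_i(b)>0$ and $G_{-i}$ has an atom at $b$. Hence $b\in\supp G_{-i}$, and the same argument shows that $w_{-i}(b)>0$ and that $G_i$ has an atom at $b$. This contradicts Step~1.

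\item \emph{The supports coincide.} If $\tau=\infty$, this follows from Step~2. Otherwise, say $\supp G_{-i}=[0,\tau]$. For $s<s'$, the inequality $C_i(s';y)>C_i(s;y)$ holds at $y=0$ by B2, and hence in a neighborhood of zero. That neighborhood has positive $G_{-i}$-measure. So $U_i$ is strictly decreasing on $(\tau,\infty)$, and $\supp G_i=[0,\tau]$. Step~1 gives $\tau>0$.

\item \emph{There are no atoms in $(0,z)$.} If $G_{-i}$ had one at $b$, then $U_i(b-)<U_i(b+)\leq\bar u_i$. So $G_i$ would have a gap just below $b\leq\tau$, contrary to Step~2.
\end{enumerate}

Thus $U_i$ is continuous on $(0,z)$. It equals $\bar u_i$ on a dense subset of $(0,\tau]\cap(0,z)$, and hence on all of that set. Taking increments in \eqref{eq:U} gives \eqref{eq:ind}. Letting $s\downarrow0$ gives $\bar u_i=w_i(0)G_{-i}(0)$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:perron}}
\begin{proof}
Drop the index $i$, and write $Q=Q_t=N+V$, where
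\[
Nf(y):=\int_0^y\frac{f(s)}{w(s)}\,C(ds;y),\qquad Vf(y):=\int_y^t\frac{f(s)}{w(s)}\,C(ds;y).
\]
The distribution functions $C(s;y)$ and $C(\min(s,y);y)$ are jointly continuous, so the corresponding measures are weakly continuous in $y$. Hence $Q$, $N$ and $V$ all map $C[0,t]$ into itself.

\begin{enumerate}
\item \emph{If $f\geq0$ is continuous and nonzero, then $Q^2f>0$ everywhere.} Since $C(\cdot\,;0)$ is strictly increasing, $Qf$ is positive at zero, and hence near zero. For every $y$, B2 implies that $C(\cdot\,;y)$ is strictly increasing near zero. So $Q^2f(y)>0$. The same observation gives $Q1>0$, so $r:=r(t)>0$ by \eqref{eq:CW}.

\item \emph{The operator $V$ has spectral radius zero.} For $f(s)=e^{-\lambda s}$ and any $\delta>0$,
\[
\frac{Vf(y)}{f(y)}\leq\frac{C(y+\delta;y)-C(y;y)+e^{-\lambda\delta}C(t;y)}{\min_{[0,t]}w}.
\]
Choosing $\delta$ small and then $\lambda$ large makes this uniformly small. Now apply \eqref{eq:CW}.

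\item \emph{If Borel functions $f_k$ are uniformly bounded and converge $\kappa$-a.e.\ to $f$, then $Nf_k\to Nf$ uniformly.} Here $\kappa$ is the measure in B3 for $T=t$. By Egorov's theorem, $f_k\to f$ uniformly outside a set of arbitrarily small $\kappa$-measure. By B3, the contribution of that set is small uniformly in $y$.

Every bounded Borel function is the $\kappa$-a.e.\ limit of a bounded sequence of continuous functions. It follows that \emph{$N$ maps bounded Borel functions to continuous functions.}

\item \emph{Existence of $h$.} For $\lambda>r$, let $f_\lambda:=\sum_{n\geq0}\lambda^{-n}Q^n1$. Then $Qf_\lambda=\lambda(f_\lambda-1)$, so \eqref{eq:CW} gives $r\leq\lambda(1-1/\|f_\lambda\|)$. Hence $\|f_\lambda\|\to\infty$ as $\lambda\downarrow r$. Normalizing along a sequence, we obtain $h_k\geq0$ with $\|h_k\|=1$ and $\|(r-Q)h_k\|\to0$.

By Step~2, the series $R:=(r-V)^{-1}=\sum_nr^{-n-1}V^n$ converges in norm, and
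\begin{equation}\label{eq:approx}
\|h_k-RNh_k\|\to0 .
\end{equation}
Pass to a subsequence that converges weak-$*$ in $L^\infty(\kappa)$. By B3, each measure defining $N$ has a density with respect to $\kappa$. So $Nh_k$ converges pointwise and boundedly. Each $V^n$ preserves bounded pointwise convergence, by dominated convergence, and therefore so does $R$. By \eqref{eq:approx}, $h_k$ converges pointwise.

Step~3 now shows that $Nh_k$ converges uniformly. Using \eqref{eq:approx} again, $h_k$ converges uniformly. Its limit satisfies $h\geq0$, $\|h\|=1$ and $Qh=rh$. By Step~1, $h=r^{-2}Q^2h>0$.

\item \emph{Continuity of $r$.} Fix $T\in(t,z)$. Extend $h$ to a positive continuous function on $[0,T]$ by $h(y):=r(t)^{-1}\int_0^t(h/w)(s)\,C(ds;y)$. For $y\leq t'\leq T$,
\[
|Q_{t'}h(y)-r(t)h(y)|\leq\|h/w\|\,|C(t';y)-C(t;y)|.
\]
This tends to zero uniformly in $y$ as $t'\to t$, so $r(t')\to r(t)$ by \eqref{eq:CW}. Also $r(t)\leq\|Q_t1\|\to0$ as $t\downarrow0$.

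\item \emph{Monotonicity of $r$.} Let $t<t'<z$, and restrict the eigenfunction $h$ of $Q_{t'}$ to $[0,t]$. The function $r(t')h-Q_th$ is nonnegative, and it is positive at zero. By Step~1, $g:=Q_t^2h>0$ satisfies $Q_tg<r(t')g$ everywhere. So $r(t)<r(t')$ by \eqref{eq:CW}.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:solve}}
\begin{proof}
Integrating the eigenfunction $h$ against $\mu=\nu+\mu Q$ gives $(1-r)\int h\,d\mu=\int h\,d\nu$. This proves (a).

For (b), let $\beta<1$ and put $a_\beta:=1/\sum_n\beta^nQ^n1(0)$ and $\mu_\beta:=a_\beta\sum_n\beta^n\delta_0Q^n$. The series converge because $\beta r<1$. The probability measure $\mu_\beta$ satisfies $\mu_\beta=a_\beta\delta_0+\beta\mu_\beta Q$. As $\beta\uparrow1$, $a_\beta$ tends to $a:=1/\sum_nQ^n1(0)$. Since $Q$ preserves continuity, every weak limit point $\mu$ satisfies $\mu=a\delta_0+\mu Q$. It remains to prove uniqueness, which also implies that $\mu_\beta$ converges.

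If $r<1$, any solution equals $a\sum_n\delta_0Q^n$, and total mass one determines $a$.

If $r=1$, any solution has $a=0$ by part (a). Suppose the difference $\sigma$ of two solutions is nonzero. It has total mass zero, so both Jordan parts $\sigma^\pm$ are nonzero. From $\sigma Q=\sigma$ we get $\sigma^\pm Q\geq\sigma^\pm$, and integrating $h$ shows that equality holds. By Step~1 of the previous proof, both $\sigma^+$ and $\sigma^-$ have support $[0,t]$.

Choose a Borel set $E$ with $\sigma^+(E)=\sigma^-(E^c)=0$. Then
\[
0\leq\int N1_E\,d\sigma^+\leq(\sigma^+Q)(E)=0 .
\]
The function $N1_E$ is continuous by Step~3 of the previous proof, so it vanishes identically. Likewise $N1_{E^c}\equiv0$. Hence $N1\equiv0$, whereas $N1(t)>0$ by B2.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:reach}}
\begin{proof}
Under (a), $Q_{i,T}w_i(y)=C_i(T;y)\geq w_i(y)$ for $y\leq T$. So $r_i(T)\geq1$ by \eqref{eq:CW}. Under (b), \eqref{eq:CW} with $f=1$ gives $r_i(t)\geq\varepsilon\int_0^tds/w_i(s)$. This diverges as $t\uparrow z$, because $w_i(s)=O(z-s)$.
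\end{proof}

\paragraph{Proof of Corollary~\ref{cor:rent}}
\begin{proof}
The formula follows from Lemma~\ref{lem:support} and Theorem~\ref{thm:main}. Let $h$ be the positive eigenfunction of $Q_2$. The ranking gives $Q_1h\leq r_2(\bar s)h$, with strict inequality everywhere in the second case. So $r_1(\bar s)\leq r_2(\bar s)$, strictly in the second case. The larger of the two equals one, and Lemma~\ref{lem:solve}(a) completes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:private}}
\begin{proof}
By P3, scores $s\geq T$ are strictly dominated by zero. On $[0,T]^2\times[0,1]$ we have $0<\underline k\leq k_i\leq\bar k$ for some constants. There $k_i$ is nonincreasing and $\Lambda$-Lipschitz in $\theta$, for some $\Lambda$, and it is constant in $y$ on $y>s$. Net of $L_i(0,\theta)$, the interim payoff is
\[
U_i(s,\theta)=\int p_i(s;y)w_i(y,\theta)\,dG_{-i}(y)-\int_0^s\!\!\int M_i(x;y,\theta)\,dG_{-i}(y)\,dx .
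\]
By P2, it has increasing differences in $(s,\theta)$. Call a pair with the properties in the last sentence of the theorem a \emph{solution}.

\medskip\noindent\emph{Step 1: Every equilibrium induces a solution.} Define
\[
\Delta_i(s):=\max_\theta\Big[U_i(s,\theta)-\sup_xU_i(x,\theta)\Big]\leq0 .
\]
This function vanishes $G_i$-almost everywhere. Let $\Pi_i(s)$ be the probability of winning with score $s$. On any bounded interval there are positive constants such that, for $s<s'$,
\begin{align*}
\Delta_i(s')-\Delta_i(s)&\geq\underline w\,[\Pi_i(s')-\Pi_i(s)]-\overline M(s'-s),\\
\Delta_i(s')-\Delta_i(s)&\leq\overline w\,[\Pi_i(s')-\Pi_i(s)]-\underline M(s'-s),
\end{align*}
because these bounds hold for the increments of every $U_i(\cdot,\theta)$. So $\Delta_i$ has one-sided limits, jumps upward exactly where $\Pi_i$ does, and is strictly decreasing on gaps of $G_{-i}$.

Steps 1--4 of the proof of Lemma~\ref{lem:support} therefore apply with $\Delta_i$ in place of $U_i-\bar u_i$. The supports are a common interval $[0,\tau]$, the only possible atom is at zero for one player, and $\Delta_i=0$ on $(0,\tau]$. The first bound then shows that $G_{-i}$ is Lipschitz on $[0,\tau]$.

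We claim that each $s\in(0,\tau)$ is optimal for type $\theta:=\vartheta_i(G_i(s))$. Since $\Delta_i(s)=0$, the score $s$ is optimal for some type $\theta^0$. Suppose first that $\theta^0\leq\theta$. By increasing differences, type $\theta$ weakly prefers $s$ to all lower scores. For any $x>s$,
\[
\Pr(\theta_i\geq\theta)\geq1-G_i(s)\qquad\text{and}\qquad\Pr(s_i<x)>G_i(s).
\]
So some type at least $\theta$ has an optimal score $x'<x$, and type $\theta$ weakly prefers $x'$ to all scores above $x'$. The supremum of $U_i(\cdot,\theta)$ thus equals its supremum over $[s,x]$. Letting $x\downarrow s$ proves the claim in this case. The case $\theta^0\geq\theta$ is symmetric, using $\Pr(\theta_i\leq\theta)\geq G_i(s)$ and $\Pr(s_i>x)>1-G_i(s)$ for $x<s$.

Wherever $G_{-i}$ is differentiable, so is every $U_i(\cdot,\theta)$, with
\begin{equation}\label{eq:foc}
\partial_sU_i(s,\theta)=w_i(s,\theta)\Big[g_{-i}(s)-\int k_i(s;y,\theta)\,dG_{-i}(y)\Big].
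\end{equation}
The first-order condition for type $\vartheta_i(G_i(s))$ is \eqref{eq:private}.

\medskip\noindent\emph{Step 2: Every solution is induced by an equilibrium.} Let $(\theta_i,s_i)$ have the law of $(\vartheta_i(X),G_i^{-1}(X))$, where $X$ is uniform on $[0,1]$. Take $\theta=\vartheta_i(x)$. By \eqref{eq:private}, for almost every $s\in(0,\tau)$ the derivative \eqref{eq:foc} is nonnegative if $G_i(s)\leq x$ and nonpositive if $G_i(s)\geq x$. It is negative above $\tau$. Also $U_i(0,\theta)\leq U_i(0+,\theta)$, with equality if $G_i(0)>0$, since the rival then has no atom. So $G_i^{-1}(x)$ is optimal for every $x\in(0,1)$.

\medskip\noindent\emph{Step 3: A solution exists.} Let $\mathcal X$ be the set of $\bar k$-Lipschitz functions $G:[0,T]\to[0,1]$ such that $G(T)=1$ and
\[
G(s')-G(s)\geq\underline k\,(s'-s)(1-G(s'))\qquad\text{for }s<s'.
\]
This set is nonempty, convex and compact in the uniform norm. Its members are distribution functions that increase strictly until they reach one.

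Given $(G_1,G_2)\in\mathcal X^2$, let $\gamma_{-i}(s)\in[\underline k,\bar k]$ be the right side of \eqref{eq:private}, for $s\in[0,T]$. Let $\tau$ be the largest $t\leq T$ such that $\int_0^t\gamma_j\leq1$ for both $j$, and set
\[
\Phi_j(s):=1-\int_{\min(s,\tau)}^\tau\gamma_j .
\]
Then $\Phi$ maps $\mathcal X^2$ into itself.

The map is continuous. If $G^n\to G$ uniformly, then $\vartheta_i(G_i^n(s))\to\vartheta_i(G_i(s))$ for all but countably many $s$. This is because $\vartheta_i$ is monotone and left-continuous at one, and $G_i$ is injective where $G_i<1$. For $s>0$, the function $k_i(s;\cdot,\theta)$ is continuous except at $s$, which is not an atom of $G_{-i}$. So $\gamma^n_j\to\gamma_j$ almost everywhere and boundedly, and $\tau^n\to\tau$ because $\gamma_j\geq\underline k$.

Schauder's theorem gives a fixed point, which satisfies \eqref{eq:private}. If $\tau=T$, then \eqref{eq:foc} gives $U_i(T,1)\geq U_i(0+,1)\geq0$, contrary to P3. So $\tau<T$, and one of the two atoms vanishes.

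\medskip\noindent\emph{Step 4: A comparison principle.} Let $\underline k\leq k(s;y)\leq\bar k$, with $k$ constant in $y$ on $y>s$. Let $F$ and $\tilde F$ be distributions on $[0,T]$ that are absolutely continuous on $(0,t]$. Suppose that, almost everywhere there, their densities satisfy
\[
f(s)=\int k(s;y)\,dF(y),\qquad\tilde f(s)\geq\int k(s;y)\,d\tilde F(y).
\]
We claim that $\tilde F(0)\geq F(0)$ implies $\tilde F(t)\geq F(t)$, and that the second inequality is strict if the first is.

Suppose $\tilde F(0)\geq F(0)$ and $\tilde F(t)\leq F(t)$. Let $\lambda$ be the essential infimum of $\tilde f/f$ on $(0,t)$, and suppose $\lambda<1$. The measure $\tilde F-\lambda F$ is nonnegative on $[0,t]$ and has total mass $1-\lambda$. It gives nonnegative total mass to $(t,T]$, where $k(s;\cdot)$ is constant for $s<t$. Hence $\tilde f-\lambda f\geq\underline k(1-\lambda)$ almost everywhere on $(0,t)$. Since $f\leq\bar k$, this contradicts the definition of $\lambda$. So $\tilde f\geq f$, and
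\[
0\geq\tilde F(t)-F(t)\geq\tilde F(0)-F(0)\geq0 .
\]
Both differences vanish, which proves the claim.

\medskip\noindent\emph{Step 5: Two solutions have the same atoms.} Let $G$ and $\tilde G$ be solutions with top scores $\tau$ and $\tilde\tau$. Both are at most $T$ by Step~2. Put $t^*:=\min(\tau,\tilde\tau)$. If the atoms differ, relabel the players and the solutions so that $\tilde G_1(0)>G_1(0)$. Then $\tilde G_2(0)=0\leq G_2(0)$.

Let $t$ be the first zero of $\tilde G_1-G_1$ in $(0,t^*]$, or $t^*$ if there is none. On $[0,t]$ we have $\tilde G_1\geq G_1$, so the kernel in the equation for $G_2$ is at least the kernel for $\tilde G_2$. Step~4 gives $G_2\geq\tilde G_2$ on $[0,t]$. The kernel for $\tilde G_1$ is then at least the kernel for $G_1$, and Step~4 gives $\tilde G_1(t)>G_1(t)$.

Thus $t=t^*$ and $G_1(t^*)<1$, so $t^*=\tilde\tau<\tau$. But then $\tilde G_2(t^*)=1>G_2(t^*)$, a contradiction.

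\medskip\noindent\emph{Step 6: Two solutions coincide.} Let $t_0\leq t^*$ be the largest score such that $G=\tilde G$ on $[0,t_0]$. If $t_0=t^*$ we are done. Otherwise take $I:=(t_0,t_0+\varepsilon)$ with $t_0+\varepsilon<t^*$, and put $D:=\sum_j\int_I|\tilde g_j-g_j|$. Then $|\tilde G_j-G_j|\leq D$ on $I$. Because $k_i$ is constant in $y>s$, equation \eqref{eq:private} gives
\[
|\tilde g_{-i}(s)-g_{-i}(s)|\leq2\bar kD+\Lambda\,\big|\vartheta_i(\tilde G_i(s))-\vartheta_i(G_i(s))\big|\qquad\text{a.e. on }I.
\]
For $s\in I$, both $G_i(s)$ and $\tilde G_i(s)$ lie in $J_i:=(G_i(t_0),G_i(t_0)+\bar k\varepsilon]$. If $x$ lies between them, then $|G_i(s)-x|\leq D$. Since $g_i\geq\underline k$, this happens for a set of $s$ of length at most $2D/\underline k$. Write the difference of quantiles as an integral against the measure $d\vartheta_i$. Fubini's theorem then gives
\[
D\leq\Big(4\bar k\varepsilon+\frac{2\Lambda}{\underline k}\sum_i\int_{J_i}d\vartheta_i\Big)D .
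\]
As $\varepsilon\downarrow0$, the sets $J_i$ decrease to the empty set, so the factor in parentheses tends to zero. Hence $D=0$ for small $\varepsilon$, contrary to the definition of $t_0$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:many}}
\begin{proof}
Let $q:=m/(m-1)>1$. On $(0,1)$, define
\[
\xi(x):=qx(1-x)^{q-1},\qquad A(x):=\frac1x\int_0^x\xi,\qquad H(x):=\frac{(1-x)^q}{-\log x}.
\]
Then $A'=(\xi-A)/x$ and $H'=(H-\xi)/(-x\log x)$.

\medskip\noindent\emph{Calibration.} The function $\xi$ is strictly increasing up to $1/q$, and $\xi(1-)=0<A(1-)$. So there is a first point $x^*\in(1/q,1)$ at which $\xi=A$. On $(0,x^*)$ we have $\xi>A$, so $A$ is strictly increasing there.

The ratio $\xi/H=-qx\log x/(1-x)$ increases strictly from zero. At $1/q$ it equals $\log q/(1-1/q)>1$. So it equals one at some $x_*<1/q$, and $H$ decreases strictly to zero on $[x_*,1)$.

Now $H(x_*)=\xi(x_*)>A(x_*)$ and $H(x^*)<\xi(x^*)=A(x^*)$. Hence there is $x_0\in(x_*,x^*)$ with
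\[
A(x_0)=H(x_0)=:\gamma>0 .
\]

\noindent\emph{The auction.} Players $2,\dots,m+1$ have prize value $1$ and cost $s$. Player~1 has
\[
v_1(s;y):=\min(y,1)+\eta(s),\qquad c_1(s):=\gamma s .
\]
Here $\eta$ is continuously differentiable and nonincreasing, vanishes for $s\geq x_0/4$, and satisfies $0<2q\,\eta(0)\leq\gamma-A(x_0/2)$. Its only purpose is to make $v_1(0;0)$ positive. Every prize function is bounded, continuous, continuously differentiable and nonincreasing in $s$, and positive on the diagonal. So A1--A4 hold.

\medskip\noindent\emph{The strategies.} Let
\[
P(x):=\begin{cases}(1-x)^q&\text{if }0\leq x\leq x_0,\\-\gamma\log x&\text{if }x_0\leq x\leq1.\end{cases}
\]
This function is continuous and decreases from one to zero. Fix any $\tau\in[1/2,1]$. For $s=\tau x\in[0,\tau)$, set
\[
1-G_j(s):=P(x)^{1/m}\quad(j\geq2),\qquad 1-G_1(s):=\frac{\tau(1-x)}{P(x)^{1/q}} .
\]
The last expression equals $\tau$ for $x\leq x_0$ and $\tau(H(x)/\gamma)^{1/q}$ for $x\geq x_0$. So $G_1$ is a distribution with an atom $1-\tau$ at zero and its remaining mass spread continuously over $[\tau x_0,\tau]$.

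\medskip\noindent\emph{Optimality for Player $j\geq2$.} With score $s\in(0,\tau)$, she loses only if all her rivals bid more. This has probability $(1-G_1(s))P(x)^{(m-1)/m}=\tau-s$. Her payoff is therefore $1-\tau$. Scores $s=0$ and $s\geq\tau$ yield no more.

\medskip\noindent\emph{Optimality for Player 1.} The lowest of her rivals' scores has distribution function $1-P(s/\tau)$. With score $s=\tau x\leq\tau$ she earns
\[
\tau\int_0^x\big(-uP'(u)-\gamma\big)\,du+\eta(s)(1-P(x)).
\]
For $0<x\leq x_0$, the first term equals $s(A(x)-\gamma)\leq0$. It vanishes at $x_0$ and remains zero on $[x_0,1]$, where $-uP'(u)=\gamma$.

The second term is nonzero only if $s<x_0/4$. In that case $x\leq x_0/2$ and $1-P(x)\leq qx\leq2qs$, so the payoff is at most $s\,[A(x_0/2)-\gamma+2q\,\eta(0)]\leq0$. Above $\tau$ the payoff is $-\gamma(s-\tau)<0$.

Her maximal payoff is thus zero, and it is attained at zero and on $[\tau x_0,\tau]$. The profile is an equilibrium for every $\tau\in[1/2,1]$. Taking $\tau=1-u$ completes the proof.
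\end{proof}

\subsection{Removing assumptions}\label{app:remove}

\paragraph{Strict monotonicity at zero}
Let $c_1(s)=c_2(s)=s$, $v_2=1$ and $v_1(s;y)=1+\phi(s)e^{-y}$. Here $\phi$ is smooth and bounded, $0\leq\phi'\leq1$, and $\phi(s)=s$ on $[0,2]$. Then $\partial_sv_1<c_1'$ for every $y>0$. Yet $(s_1,0)$ is a pure equilibrium for every $s_1\in[1,2]$. So the last sentence of B2 cannot be omitted.

\paragraph{Uniformity for the loser}
Assumption B3 cannot be weakened to absolute continuity for each $y$ separately, even with bounded densities.

\begin{prop}\label{prop:cantor}
There is a symmetric auction with $w_i\equiv1$ that satisfies B1, B2 and condition (a) of Proposition~\ref{prop:reach}, and in which every $C_i(ds;y)$ has a bounded density with respect to one fixed locally finite measure, but which has a continuum of equilibria. The equilibria differ in their supports, and either player can earn a positive rent.
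\end{prop}

\begin{proof}
Let $K\subset[1,2]$ be the translated middle-thirds Cantor set, let $\rho$ be the Cantor distribution on $K$, and let $d(y)$ be the distance from $y$ to $K$. For $n\geq1$, let $\rho_n$ be the uniform distribution on the middle fifths of the $2^{n-1}$ gaps of length $3^{-n}$. On its support, $d$ takes values in $J_n:=[\tfrac25 3^{-n},\tfrac12 3^{-n}]$. Both $\rho_n$ and $\rho$ give mass $2^{1-n}$ to each interval remaining at stage $n-1$ of the Cantor construction. So their distribution functions differ by at most $2^{1-n}$.

For $n\geq2$, let $\varphi_n$ be the continuous function that equals one on $J_n$, vanishes outside $(\max J_{n+1},\min J_{n-1})$, and is affine on the two remaining intervals. At most two of these functions are nonzero at any point, and they sum to one on $(0,\max J_2]$. Put
\[
b_n:=\int_0^\infty\varphi_n(d(y))\,dy\leq3(2/3)^{n-1}.
\]
With $\beta:=4/3$, the numbers $S_n:=\sum_{k>n}\beta^{k-n}b_k$ are $O((2/3)^n)$. So $S:=\sum_{n\geq1}S_n$ is finite. Let $\varepsilon:=1/(S+4)$, and define
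\[
C(s;y):=\begin{cases}
\varepsilon s+\beta\sum_{n\geq1}\varphi_{n+1}(d(y))\,\rho_n(s)&\text{if }y\notin K,\\
\varepsilon s+\beta\rho(s)&\text{if }y\in K.
\end{cases}
\]
This function is strictly increasing in $s$. It is jointly continuous because $\rho_n\to\rho$ uniformly. For each $y$, it has a bounded density with respect to the sum of Lebesgue measure and $\rho$. Take $W_i=1-C$ and $L_i=-C$. Then $z=\infty$, and condition (a) holds with $T=1/\varepsilon$.

Choose any $t\in[3,4]$ and $a\in[0,\varepsilon(4-t)]$. Set $x:=(\varepsilon(4-t)-a)/3$ and $\pi_n:=\varepsilon S_n+x\beta^{-n}$. Since $\sum_{n\geq1}\beta^{-n}=3$,
\[
\mu_{t,a}:=a\delta_0+\varepsilon\,\mathrm{Leb}|_{[0,t]}+\sum_{n\geq1}\pi_n\rho_n
\]
is a probability measure. It gives no mass to $K$, and
\[
\beta\int\varphi_{n+1}(d(y))\,d\mu_{t,a}(y)=\beta(\varepsilon b_{n+1}+\pi_{n+1})=\pi_n .
\]
The expected cost of score $s$ against $\mu_{t,a}$ is therefore $\varepsilon s+\sum_n\pi_n\rho_n(s)$. The payoff from $s>0$ is $a-\varepsilon\max(s-t,0)$, and the payoff from zero is $\alpha_ia$. So both $(\mu_{t,0},\mu_{t,a})$ and $(\mu_{t,a},\mu_{t,0})$ are equilibria, and the player facing the atom earns $a$.
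\end{proof}

\paragraph{Private information with spillovers on the loser}
Theorems~\ref{thm:main} and~\ref{thm:private} cannot be combined, even for smooth payoffs.

\begin{prop}\label{prop:both}
Let types be independent and uniform on $[0,1]$. There are $\lambda>0$ and a smooth function $M$, bounded below by a positive constant, such that the auction with payoffs
\[
p_i(s;y)\,e^{\lambda\theta}-\int_0^sM(x;y)\,dx
\]
has two symmetric equilibria with different score distributions.
\end{prop}

\begin{proof}
Step~2 of the proof of Theorem~\ref{thm:private} does not use the absence of spillovers on the loser. It therefore suffices to find two smooth atomless distributions on $[0,1]$ satisfying
\begin{equation}\label{eq:two}
g(s)\,e^{\lambda G(s)}=\int M(s;y)\,dG(y).
\end{equation}
Choose a smooth $D$ on $[0,1]$ with $D(0)=D(1)=0$ and $D'>-1$, such that $D<0$ at every maximizer of $D'$ and $D>0$ at every minimizer. For instance, let $D$ have a small slope except for one short climb while it is negative and one short descent while it is positive.

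Put $\ell:=1+D'$. For small $\lambda>0$,
\[
\min\ell<\ell(s)e^{\lambda D(s)}<\max\ell\qquad\text{for all }s\in[0,1].
\]
Indeed, the upper bound is immediate where $D<0$, and $\ell$ is bounded away from its maximum on the compact set $\{D\geq0\}$. The lower bound is symmetric.

Choose smooth positive probability densities $\psi_+$ and $\psi_-$ on $[0,1]$, concentrated near a maximizer and a minimizer of $\ell$, so that $\ell_\pm:=\int\psi_\pm\ell$ satisfy $\ell_-<\ell e^{\lambda D}<\ell_+$ everywhere. Then $\ell e^{\lambda D}=\omega\ell_++(1-\omega)\ell_-$ for a smooth function $\omega$ with values in $(0,1)$. On $[0,1]^2$, set
\[
M(s;y):=e^{\lambda s}\big[\omega(s)\psi_+(y)+(1-\omega(s))\psi_-(y)\big].
\]
Extend $M$ smoothly to all scores, keeping it bounded below by a positive constant. For $G(s)=s$, both sides of \eqref{eq:two} equal $e^{\lambda s}$. For $G(s)=s+D(s)$, both sides equal $\ell(s)e^{\lambda(s+D(s))}$.
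\end{proof}

\end{document}
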